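\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dfemph}[1]{\textbf{#1}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cS}{\mathcal{S}}

\title[Height Zero Characters for Two Primes]{Height Zero Characters for Two Primes
from Pairs of $\Phi$-Harish-Chandra Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two conjectures of Navarro--Rizo--Schaeffer Fry for all finite groups.
Given distinct primes $p,\ell$, we show that:
(1) a Sylow $p$-subgroup commutes with a Sylow $\ell$-subgroup if and only if the height zero characters of the two principal blocks all have degree prime to $p\ell$;
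(2) these two sets of characters are different when $p\ell$ divides the group order.
For groups of Lie type, we use semisimple characters and, in some cases, compare two $\Phi$-Harish-Chandra series, as do Trinh--Xue.
This yields characters with enough invariance to be used inside arbitrary groups.
The passage to arbitrary groups rests on a new statement about the orbits of Sylow centralizers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Fix distinct primes $p$ and $\ell$.
For a finite group $G$ and a prime $t$, let $B_t(G)$ be the set of irreducible characters in the principal $t$-block.
Let $\Irr_{t'}(G)$ be the set of irreducible characters of degree prime to $t$, and put
\[ X_t(G)=B_t(G)\cap \Irr_{t'}(G). \]
We call $G$ \dfemph{Hall-nilpotent} if it has a nilpotent Hall $\{p,\ell\}$-subgroup, that is, if some Sylow $p$-subgroup commutes with some Sylow $\ell$-subgroup.

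Two known theorems compare the principal blocks at $p$ and $\ell$.
Following a question of Navarro--Willems~\cite{NW}, Bessenrodt--Navarro--Olsson--Tiep showed that $B_p(G)\neq B_\ell(G)$ when $p\ell$ divides $|G|$~\cite{BNOT}.
The second is the two-prime form of Brauer's height zero conjecture, due to Malle--Navarro~\cite{MN} and Liu--Wang--Willems--Zhang~\cite{LWWZ}:
\begin{equation}\label{eq:two}
\text{$G$ is Hall-nilpotent}\iff
B_p(G)\subseteq\Irr_{\ell'}(G)\ \text{ and }\ B_\ell(G)\subseteq\Irr_{p'}(G).
\end{equation}

Navarro--Rizo--Schaeffer Fry conjectured that both theorems remain true when one sees only the characters of height zero.
These are Conjectures C and B of~\cite{NRS1,NRS2}.
We prove both.

\begin{mainthm}\label{main:C}
A finite group $G$ is Hall-nilpotent if and only if $X_p(G)\subseteq\Irr_{\ell'}(G)$ and $X_\ell(G)\subseteq\Irr_{p'}(G)$.
\end{mainthm}

\begin{mainthm}\label{main:B}
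If $p\ell$ divides $|G|$, then $X_p(G)\neq X_\ell(G)$.
\end{mainthm}

The ``only if'' half of Theorem~\ref{main:C} is contained in \eqref{eq:two}; the new assertion is its converse.
The closest earlier work is~\cite{NRS2}, which treats simple groups and $p$-solvable groups, and derives Conjecture B from Conjecture C.
We know of no earlier reduction of either conjecture to simple groups.
Conjecture A of~\cite{NRS1}, for which see also~\cite{Bar}, is a different statement and is not treated here.

\subsection{}

Let $S$ be a nonabelian simple group, and write $\{t,u\}=\{p,\ell\}$.
We call $\theta\in\Irr(S)$ \dfemph{$t$-stable} if $\theta(1)$ and the length of the $\Aut(S)$-orbit of $\theta$ are both prime to $t$.
A \dfemph{weak $t$-witness} is a $t$-stable character of degree divisible by $u$.
A \dfemph{$t$-witness} is a weak $t$-witness that lies in $B_t(S)$.

\begin{mainthm}\label{main:S}
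Suppose that $p\ell$ divides $|S|$.
Then either $S$ has a $p$-witness or an $\ell$-witness, or else $S$ is Hall-nilpotent.
In the Hall-nilpotent case, $p$ and $\ell$ are odd, the two Sylow subgroups are abelian, and one of the following holds:
\begin{enumerate}
\item $S$ is of Lie type and is aligned or twin, in the sense of \S\ref{ss:setup}.
\item $S=J_1$ and $\{p,\ell\}=\{3,5\}$, or $S=J_4$ and $\{p,\ell\}=\{5,7\}$.
\end{enumerate}
\end{mainthm}

What this adds to~\cite{MN,NRS2} is the control of automorphisms.
As in those papers, many of the witnesses are semisimple characters.
Some others come from comparing two series, as in the work of Trinh--Xue~\cite{TX}.
They compare the $\Phi_e$- and $\Phi_d$-Harish-Chandra series of one generic group, and propose that the Hecke algebra of the first, specialized at a $d$th root of unity, records how it is cut up by the second.
In our setting, $e$ and $d$ are the orders of $q$ modulo $t$ and $u$, and we need a character of the principal $\Phi_e$-series that misses the $\Phi_d$-series of maximal defect.

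For a classical group, the specialized Hecke parameter has some finite order $c$.
When $c\geq 2$, the partition $(c,1)$ is a $c$-core, and it supplies such a character (Section~\ref{sec:classical}).
For an exceptional group, we compare the sizes of the two series (Section~\ref{sec:exceptional}).
None of the conjectures of~\cite{TX} is assumed.

\subsection{}

Theorem~\ref{main:S} leaves the groups whose composition factors are all Hall-nilpotent.
There one must show that a Sylow $\ell$-subgroup fixes certain characters of a normal subgroup, knowing only that each of them is fixed by some conjugate of it.
The direct induction leads to a statement about projective characters that is false: the faithful $3'$-degree characters of $\mathrm{SL}_2(5)$ have degrees $2,2,4$, all prime to $5$.

In Section~\ref{sec:orbits}, we avoid projective characters.
An eigenvector argument handles the abelian chief factors of characteristic $s\equiv1\pmod\ell$.
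The orbit theorems of Gluck--Wolf show that the other abelian chief factors do no harm.
Theorems~\ref{main:C} and~\ref{main:B} are deduced in Section~\ref{sec:proofs}.

\subsection{Inputs}

We use the classification of finite simple groups and the equivariant McKay theorem of Cabanes--Sp\"ath.
For sporadic groups, we use~\cite{NRS2,GMV} and two finite inspections of the tables in~\cite{Atlas}, in \S\ref{ss:proofS} and Proposition~\ref{prop:section}.
For exceptional groups, we use the tables in~\cite{BMM,Car}.

\section{Principal Blocks and Hall Subgroups}

\subsection{}

All groups are finite unless they are algebraic.
We write $P$ and $Q$ for Sylow $p$- and $\ell$-subgroups of the group at hand.
Then $C_G(P)=Z(P)\times K_G$ for a $p'$-group $K_G$.
Congruences between character values are modulo a fixed maximal ideal above $p$.
Everything below also holds with $p$ and $\ell$ exchanged.

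We use~\cite{Is,Nav} for Clifford theory, coprime action and basic block theory.
In particular, $B_p(G/N)\subseteq B_p(G)$ for $N\lhd G$.
We also need:
\begin{itemize}
\item (Alperin--Dade~\cite{Alp,Dade}) If $P\leq N\lhd G$ and $G=NC_G(P)$, then restriction is a bijection $B_p(G)\to B_p(N)$.
\item (Kessar--Malle~\cite{KM13}) If $P$ is abelian, then $X_p(G)=B_p(G)$.
\end{itemize}

For a class function $f$, let $\sigma_G(f)$ be the sum of its values on the $p'$-elements.
The next lemma is standard; parts (3)--(4) go back to Murai~\cite{Mur}.

\begin{lem}\label{lem:block}
Let $\chi\in\Irr(G)$.
\begin{enumerate}
\item $\chi\in B_p(G)$ if and only if $\sigma_G(\chi)\neq0$, and $\chi\in X_p(G)$ if and only if $\sigma_G(\chi)\not\equiv0$.
\item If $p\nmid\chi(1)$, then $\chi\in B_p(G)$ if and only if $\chi(k)\equiv\chi(1)$ for all $k\in K_G$.
\item If $P\leq T\leq G$ and $\psi\in X_p(T)$, then $\psi^G$ has a constituent in $X_p(G)$.
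\item Let $N\lhd G$ be perfect, and let $\Theta\in\Irr_{p'}(N)$ be $P$-invariant.
Then $\Theta$ lies under a character in $\Irr_{p'}(G)$.
If $\Theta\in X_p(N)$, then it lies under one in $X_p(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1) is~\cite[Cor.~3.25]{Nav}.
Conjugation by $P$ gives $\sigma_G(f)\equiv\sum_{k\in K_G}f(k)$ for any character $f$.
For $\chi\in B_p(G)$, central characters then give $\sigma_G(\chi)\equiv\chi(1)\sigma_G(1_G)\equiv\chi(1)|K_G|$.
This proves (1) and the sufficiency in (2).
Necessity holds because the elements of $K_G$ have class size prime to $p$.

Part (3) follows from $\sigma_G(\psi^G)=|G:T|\sigma_T(\psi)$.
In (4), $\Theta$ has an extension $\hat\Theta$ to $NP$ by~\cite[Cor.~8.16]{Is}, and $\sigma_{NP}(\hat\Theta)=\sigma_N(\Theta)$.
Now induce $\hat\Theta$ to $G$.
\end{proof}

Let $N=S^k\lhd G$, and let $\theta\in\Irr(S)$ be $p$-stable.
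The characters of $N$ whose components are all $\Aut(S)$-conjugate to $\theta$ form a $G$-set of size prime to $p$.
So one of them is $P$-invariant.
Applying Lemma~\ref{lem:block}(4) in a quotient of $G$, we get:

\begin{lem}\label{lem:lift}
If a composition factor of $G$ has a weak $p$-witness, then $\Irr_{p'}(G)\not\subseteq\Irr_{\ell'}(G)$.
If it has a $p$-witness, then $X_p(G)\not\subseteq\Irr_{\ell'}(G)$.
\end{lem}

\subsection{}\label{ss:hall}

Normal subgroups and quotients of Hall-nilpotent groups are Hall-nilpotent.
By Wielandt~\cite{Wie}, every $\{p,\ell\}$-subgroup of a Hall-nilpotent group lies in a conjugate of the nilpotent Hall subgroup.
Induction, the Frattini argument and the Schur--Zassenhaus theorem then show:
\emph{if all composition factors of $G$ are Hall-nilpotent, then $G$ has a Hall $\{p,\ell\}$-subgroup.}

\section{$\Phi$-Harish-Chandra Series}

\subsection{}\label{ss:setup}

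Let $S$ be a simple group of Lie type in characteristic $r$.
We count the Tits group as sporadic, and $A_5,A_6$ as $\mathrm{PSL}_2(5),\mathrm{PSL}_2(9)$.
Let $A=\Aut(S)$, and let $\tS=\bG^F$ be the corresponding adjoint group, with Weyl group $W$.
The group $A/\tS$ is abelian, except in type $D_4$, where it is the product of a cyclic group and $S_3$.
Every prime divisor of $|W|$ divides $|S|$.
The dual $G^*=\bG^{*F}$ is simply connected, so the centralizer $C(s)$ of a semisimple element is connected.

Suppose that $S$ is not a Suzuki or Ree group, and let $\tS=\GG(q)$ with order polynomial $|\GG|$.
Let $\LL_d$ be the centralizer of a Sylow $\Phi_d$-torus, and $W_d$ its relative Weyl group~\cite{BMM}.
Recall that $d$ is \dfemph{regular} if $\LL_d$ is a torus.
Let $\cS_d$ be the union of the $\Phi_d$-Harish-Chandra series attached to $\LL_d$.
It consists of the unipotent characters whose generic degree is prime to $\Phi_d$.

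The \dfemph{index} of a prime $t\neq r$ is the order $e$ of $q$ modulo $t$, or modulo $4$ if $t=2$.
We call a prime divisor $t\neq r$ of $|S|$ \dfemph{toral} if $t$ is odd and $\Phi_{et}\nmid|\GG|$.
Then $t$ is good, it does not divide $|\tS:S|\,|W_e|$, and a Sylow $t$-subgroup lies in a Sylow $\Phi_e$-torus.
Conversely, an odd prime $t\neq r$ with abelian Sylow subgroups is toral, unless $t=3$ and $S=\mathrm{PSL}_3^\epsilon(q)$ with $3\mid q-\epsilon$; see~\cite[\S25]{MT} and~\cite[\S5]{Mal07}.

We call $S$ \dfemph{aligned} if $p$ and $\ell$ are toral of the same index.
We call it \dfemph{twin} if it has type ${}^2D_{2a}$ with $a\geq3$ odd, and the two indices are $a$ and $2a$.
In both cases, one maximal torus contains a Sylow subgroup for each prime.
For Suzuki and Ree groups, the terms toral and aligned are defined in \S\ref{ss:ree}.

\subsection{}

We use the following facts on unipotent characters.
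Let $t\neq r$ have index $e$.
\begin{enumerate}
\item[(U1)] A unipotent character has degree prime to $t$ if and only if it lies in a series $(\LL_e,\lambda)$, and both $\lambda$ and the corresponding character of the relative Weyl group have degree prime to $t$~\cite[Cor.~6.6]{Mal07}.
\item[(U2)] The series $(\LL_e,1)$ lies in $B_t(\tS)$~\cite[Thm.~A]{KM15}.
The Steinberg character lies in the principal $t$-block if $e$ is regular, and always for Suzuki and Ree groups~\cite{Hiss,BLP}.
\item[(U3)] Unipotent characters restrict irreducibly to $S$, and extend to their stabilizers in $A$.
Their $A$-orbits have length at most $2$, or at most $3$ in type $D_4$.
They are $A$-invariant in types $A$ and $E$~\cite[\S2]{Mal08}.
\end{enumerate}

\begin{lem}\label{lem:ss}
Let $t\neq r$ be odd and prime to $|\tS:S|$.
Let $s\in G^*$ have order $t$ and class size prime to $t$.
If $t=3$ and $\bG$ has type $D_4$, assume that the class of $s$ is stable under a Sylow $3$-subgroup of $A/\tS$.
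Then the semisimple character $\chi_s$ of $\tS$ restricts to a $t$-stable character in $B_t(S)$, of degree $|G^*:C(s)^F|_{r'}$.
\end{lem}

\begin{proof}
For $1\neq z\in Z(G^*)$, the element $sz$ is not a $t$-element, so $\chi_s$ restricts irreducibly.

Its block was found by Hiss; here is the argument.
Up to sign, $\chi_s$ is an average of characters $R_T(\vartheta)$ with $\vartheta$ of $t$-power order~\cite{DM}.
The sum of $R_T(\vartheta)$ over the $t'$-elements is $|\tS|/|T^F|_t>0$.
So Lemma~\ref{lem:block}(1) applies.

Outside the case covered by the extra assumption, a Sylow $t$-subgroup of $A/\tS$ is generated by a Steinberg map $F_0$ with $F=F_0^{t^j}$.
This map acts on the $t$-torsion of a maximal torus, modulo $W$, with order prime to $t$.
So every $F$-stable class of elements of order $t$ is $F_0$-stable, and $F_0$ fixes $\chi_s$.
\end{proof}

The degree of $\chi_s$ is divisible by $\Phi_d(q)$ whenever $C(s)$ contains no Sylow $\Phi_d$-torus.

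\begin{lem}\label{lem:easy}
Suppose that $p\ell$ divides $|S|$.
Then $S$ has a witness for one of the two primes if $r\in\{p,\ell\}$, or if $2\in\{p,\ell\}$ and $-1\in W$.
\end{lem}

\begin{proof}
Suppose that $u=r$, and let $e$ be the index of $t$.
If $e$ is regular, or $S$ is a Suzuki or Ree group, then the Steinberg character is a $t$-witness.
Otherwise $t\geq5$.
By (U1)--(U3), a nontrivial linear character of $W_e$ gives a nontrivial $t$-stable unipotent character in $B_t(S)$.
Its degree is divisible by $r$ unless $S=\mathrm{Sp}_{2n}(2)$: the other exceptions in~\cite[Thm.~6.8]{Mal07} have only regular indices.

For $\mathrm{Sp}_{2n}(2)$, we have $A=S$.
Take the semisimple character of a generator of the torus of order $2^n+1$.
It has odd degree, so it lies in $B_2(S)$.
That torus contains no Sylow $\Phi_e$-torus, as $e$ is not regular.
So the character is a $2$-witness.

Now suppose that $u=2$, that $r\notin\{p,\ell\}$, and that $-1\in W$.
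Choose $s\in G^*$ of order $t$ that is central in a Sylow $t$-subgroup of the extension of $G^*$ by its field and graph automorphisms.
Since $s$ is conjugate to $s^{-1}$, its class size is even.
Apply Lemma~\ref{lem:ss}.
\end{proof}

\section{The Classical Groups}\label{sec:classical}

\subsection{}

Let $\GG$ be of type $A_{n-1}^\epsilon$, $B_n$, $C_n$ or $D_n^\epsilon$, where $\epsilon=\pm1$, and assume that $r\notin\{p,\ell\}$.
We compute in the classical matrix group $G_n$ of the dual type, taking $\mathrm{GL}_n^\epsilon$ in type $A$.
This does not affect the indices of centralizers of the $t$-elements below.

Let $\zeta_d$ be a primitive $d$th root of unity.
Let $d'$ be the order of $\epsilon\zeta_d$ in type $A$, and the order of $\zeta_d^2$ otherwise.
Put $\eta_d=\zeta_d^{d'}=\pm1$.
The pair $(d',\eta_d)$ determines $d$, and in type $A$ so does $d'$ alone.

Let $a_d(-)$ be the multiplicity of $\Phi_d$ in an order polynomial.
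Then $a_d(G_n)$ is the largest $j$ with $jd'\leq n$, subject in type $D$ to the condition that $\eta_d^j=\epsilon$ if $jd'=n$.
Hence, for any signs in type $D$,
\begin{equation}\label{eq:drop}
a_d(G_n)-a_d(G_{n-v})\geq\lceil v/d'\rceil-1.
\end{equation}

Let $t$ be an odd prime of index $e$, and put $w=a_e(G_n)$.
For $1\leq k\leq w$, there is an element $s_k$ of order $t$ whose centralizer is
\[ C(s_k)=\mathrm{GL}_k^{\eta_e}(q^{e'})\times G_{n-ke'}. \]
In type $D$, the last factor has sign $\epsilon\eta_e^k$.
We always have $n-we'\leq e'$.

The type $A$ parameter of the Hecke algebra of the $\Phi_e$-series is $y=\eta_ex^{e'}$.
We specialize $x$ to $\zeta_d$ for some $d\neq e$; compare~\cite{TX}.
Let $c$ be the order of $\eta_e\zeta_d^{e'}$.
Then $d'\mid ce'$, and
\[ a_d(C(s_k))=\lfloor k/c\rfloor+a_d(G_{n-ke'}). \]
If $c=1$, then $e'=jd'$ with $j\geq2$ and $\eta_d^j=\eta_e$.
If $c\geq2$, then the unipotent character $(c,1)$ of the linear or unitary factor of $C(s_{c+1})$ has generic degree $\pm y(y^c-1)/(y-1)$, which is divisible by $\Phi_d$.

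\subsection{}

\begin{prop}\label{prop:cl-toral}
Suppose that $t$ is toral, that $u$ divides $|S|$, and that $S$ is not aligned.
Then $S$ has a weak $t$-witness.
It has a $t$-witness unless it is twin.
\end{prop}

\begin{proof}
Choose $d\neq e$ with $u\mid\Phi_d(q)$ and $\Phi_d\mid|\GG|$.
For $u=2$, take $d\in\{1,2\}$.
For $u$ odd, take the index of $u$ if it differs from $e$, and take $eu$ otherwise.

For a unipotent character $\rho$ of $C(s_k)^F$, let $\theta$ be the character of $\tS$ with Jordan label $(s_k,\rho)$.
Its degree $|G^*:C(s_k)^F|_{r'}\rho(1)$ is prime to $t$ for each $\rho$ used below.
As in Lemma~\ref{lem:ss}, it restricts irreducibly to $S$.
It is $t$-stable, by the same argument and the equivariance of Jordan decomposition~\cite[Thm.~3.1]{CS13}.
If $\rho$ is trivial on the factor $G_{n-ke'}$, then $\rho$ lies in the principal $\Phi_e$-series of $C(s_k)$, so $\theta\in B_t(\tS)$ by~\cite[Thm.~4.4]{CE}.

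It therefore suffices to show one of the following:
\begin{enumerate}
\item[(a)] $a_d(C(s_k))<a_d(G_n)$ for some $k$. Then take $\rho=1$.
\item[(b)] $c\geq2$ and $w\geq c+1$. Then take $k=c+1$ and $\rho=(c,1)\otimes1$.
\end{enumerate}

\emph{The case $d'<e'$.}
If $c\geq2$, then \eqref{eq:drop} gives (a) for $k=1$.
If $c=1$, then $a_d(G_n)\geq a_d(G_{n-e'})+j$ because $\eta_d^j=\eta_e$.
Since $j\geq2$, (a) again holds for $k=1$.

\emph{The case $d'>e'$.}
Here $c\geq2$ and $a_d(G_{n-we'})=0$.
If (a) fails, then $w\geq c$ and $a_d(G_{n-(c-1)e'})=a_d(G_n)\geq1$.
By \eqref{eq:drop}, $(c-1)e'\leq d'$.
Since $d'\mid ce'$ and $d'>e'$, this forces $d'=ce'$.
So $n\geq(c-1)e'+d'=(2c-1)e'$.
This gives (b) if $c\geq3$, or if the type is $A$.
In the other types, $c=2$ is impossible: it would make $\zeta_d$ and $\zeta_d^2$ both have the even order $2e'$.

\emph{The case $d'=e'$.}
The type is not $A$, and we have $\eta_d=-\eta_e$ and $c=2$.
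If (a) fails for $k=1$, then the type is $D$ and $n=be'$ with $\eta_d^b\neq\epsilon$.
As $a_d(G_n)\geq1$, we have $b\geq2$.
If $b\geq4$, then (b) holds.
If $b=3$, then $\epsilon=\eta_e^3$, and (b) holds again.

If $b=2$, then $\epsilon=-1$ and $S$ is twin.
In this case, the factor $G_{e'}$ of $C(s_1)$ has order prime to $t$.
It has a unipotent character $\rho$ of degree $q(q^{e'}-\eta_d)(q^{e'-2}+\eta_d)/(q^2-1)$, and this gives a weak $t$-witness.
\end{proof}

\begin{prop}\label{prop:cl-non}
Suppose that $p\ell$ divides $|S|$ and neither prime is toral.
Then $S$ has a witness for one of them.
\end{prop}

\begin{proof}
Say $p<\ell$.
In type $D_4$ we must have $p=2$, so Lemma~\ref{lem:easy} lets us exclude that type.
For $w\geq\ell$, the group $S_w$ is not Hall-nilpotent.
By~\cite[\S4]{NRS2}, it has an irreducible character $\psi$ whose degree is divisible by exactly one of $p,\ell$.
We call that prime $u$ in the next two paragraphs.

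Suppose that $p=2$, that the type is $A$, and that $\ell\mid q-\epsilon$.
Then $n\geq\ell$, and all unipotent characters lie in both principal blocks.
The one labeled by $\psi\in\Irr(S_n)$ has degree $\pm\psi(1)$ modulo $2\ell$.
So it is a $t$-witness.

Suppose that $p,\ell$ are odd, with the same index $e$.
Then $w\geq\ell$, and $W_e$ maps onto $S_w$.
By (U1)--(U3), the character of the series $(\LL_e,1)$ labeled by $\psi$ is a $t$-witness.

In the remaining cases, we can choose $t$ odd, of index $e$, and $d\neq e$, such that $u\mid\Phi_d(q)$ and $d'\leq e'$.
Indeed, if $p$ is odd, we order the two indices; if $p=2$, we take $t=\ell$ and $d'=1$.
In type $A$ we then have $e'\geq2$, so in all types $t\nmid|\tS:S|$.
The element $s_w$ has class size prime to $t$, and $w\geq t\geq3$.
By \eqref{eq:drop}, $a_d(G_n)-a_d(G_{n-we'})$ is at least $w-1$, and at least $2w-1$ if $c=1$.
This exceeds $\lfloor w/c\rfloor$.
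So $\chi_{s_w}$ is a $t$-witness by Lemma~\ref{lem:ss}.
\end{proof}

\section{The Exceptional Groups}\label{sec:exceptional}

\subsection{}

We continue to assume that $p\ell$ divides $|S|$ and $r\notin\{p,\ell\}$.
Until \S\ref{ss:ree}, $S$ is of exceptional type, but not a Suzuki or Ree group.

\begin{prop}\label{prop:ex-toral}
Suppose that $t$ is toral and $S$ is not aligned.
Then $S$ has a weak $t$-witness, and it has a witness for one of the two primes.
\end{prop}

\begin{proof}
Let $e,d$ be the indices of $t,u$.

\emph{(a) The case $\Phi_e\nmid|\LL_d|$.}
Take any $s\in G^*$ of order $t$.
As $t$ is toral, it does not divide $|\LL_d(q)|$.
So $s$ centralizes no Sylow $\Phi_d$-torus, and $\chi_s$ is a $t$-witness.

\emph{(b) The case where $d\neq e$ and $\Phi_e\mid|\LL_d|$.}
We claim that $\cS_e\not\subseteq\cS_d$.
The table below follows from~\cite[Tables 1, 3]{BMM}; see also~\cite[\S8]{TX}.
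Each such pair $(e,d)$ appears in it.
No pairs occur in types $G_2$ and $F_4$, and type ${}^2E_6$ follows from $E_6$ by Ennola duality.
\[
\begin{array}{llll}
\textsf{type}&e&|\cS_e|&d\ \ (|\cS_d|)\\ \hline
{}^3D_4&3,6&7&1,2\ (6)\\
E_6&1&25&2\ (25),\ 4\ (16),\ 5\ (10),\ 8\ (8)\\
&2&25&5\ (10),\ 8\ (8)\\
&3&24&6\ (21),\ 12\ (12)\\
E_7&1,2&60&4\ (60),\ \text{other }d\geq3\ (\leq48)\\
&3,6&48&5,10\ (30),\ 12\ (24)\\
&4&60&8\ (32)\\
E_8&1,2&112&7,14\ (28),\ 9,18\ (54)\\
&3,6&102&9,18\ (54)
\end{array}
\]
The claim follows by counting, except for the two ties.
There we use $\phi_{64,4}$ in type $E_6$, and $\phi_{512,11}$ or its Ennola dual in type $E_7$.

By (U1) and (U3), any member of $\cS_e\setminus\cS_d$ is a weak $t$-witness.
If $e$ is regular, then it is a $t$-witness by (U2).
The only non-regular case is $(e,d)=(4,8)$ in type $E_7$.
There $u$ is toral and $\Phi_8\nmid|\LL_4|$, so (a) gives a $u$-witness.

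\emph{(c) The case $d=e$.}
Here $u$ is not toral, so $e$ is regular, $u$ divides $|W_e|$, and $W_e$ is an exceptional Weyl group or $G_{31}$.
If $W_e$ has an irreducible character of degree divisible by $u$, then (U1)--(U3) give a $t$-witness.
By the It\^o--Michler theorem, this fails only when $W_e$ is dihedral of order $12$ and $u=3$.
In that case $\Phi_e\nmid|\LL_{3e}|$, and we argue as in (a) with $3e$ in place of $d$.
\end{proof}

\subsection{}\label{ss:ex-non}

Suppose that neither prime is toral.
By Lemma~\ref{lem:easy}, only the pairs in the next table remain, with ${}^2E_6$ again obtained by Ennola duality.
The indices lie in $\{1,2\}$, or equal $4$ for the prime $5$ in type $E_8$, so they are regular.
The degrees are from~\cite[\S13.9]{Car}.
By (U1)--(U3), each character is a $t$-witness.
\[
\begin{array}{llll}
\textsf{type}&(t,u)&\textsf{character}&\textsf{degree}\\ \hline
E_6&(3,2),(3,5)&\phi_{20,2}&q^2\Phi_4\Phi_5\Phi_8\Phi_{12}\\
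&(5,2)&\phi_{6,1}&q\Phi_8\Phi_9\\
E_7&(3,7),(5,7)&\phi_{7,1}&q\Phi_7\Phi_{12}\Phi_{14}\\
&(5,3)&\phi_{27,2}&q^2\Phi_3^2\Phi_6^2\Phi_9\Phi_{12}\Phi_{18}\\
E_8&(3,5),(3,7)&\phi_{35,2}&q^2\Phi_5\Phi_7\Phi_{10}\Phi_{14}\Phi_{15}\Phi_{20}\Phi_{30}\\
&(5,7)&\phi_{567,6}&q^6\Phi_3^3\Phi_6^3\Phi_7\Phi_9\Phi_{12}^2\Phi_{14}\Phi_{15}\Phi_{18}\Phi_{24}\Phi_{30}
\end{array}
\]

\subsection{Suzuki and Ree Groups}\label{ss:ree}

Apart from $2$ in type ${}^2G_2$ and $3$ in type ${}^2F_4$, each prime divisor $t\neq r$ of $|S|$ has an abelian Sylow subgroup whose centralizer is a maximal torus $T_t$.
We call these primes toral, and we call $S$ aligned if $T_p$ and $T_\ell$ are conjugate.
Nonconjugate tori $T_t$ share no toral prime divisor.
The two excluded primes have self-centralizing Sylow subgroups.
See~\cite[\S8]{Mal07}.

At least one of $p,\ell$ is toral.
If $t$ is toral and $S$ is not aligned, then an element $s$ of order $t$ centralizes no Sylow $u$-subgroup.
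So $\chi_s$ is a $t$-witness.

\section{The Simple Groups}

\subsection{Proof of Theorem \ref{main:S}}\label{ss:proofS}

By \eqref{eq:two}, a Hall-nilpotent group has no witness.
So for groups of Lie type, the theorem follows from Lemma~\ref{lem:easy} and Sections~\ref{sec:classical}--\ref{sec:exceptional}.

Let $S$ be alternating or sporadic, so that $|\Out(S)|\leq2$.
The Hall-nilpotent cases are those in (2), by~\cite{MN}.
In all other cases, \cite[\S4]{NRS2} gives a prime $t$ and $\theta\in X_t(S)$ of degree divisible by $u$.
This is a witness unless $t=2$ and $\theta$ is not $\Aut(S)$-invariant, which we now assume.

Let $S=A_n$.
Then $\theta$ comes from a self-conjugate partition whose degree is twice an odd number.
Let $w_i$ be the weights of the rows of its $2$-core tower; they are even for $i\geq1$.
By~\cite{Mac}, $\sum_iw_i$ exceeds the binary digit sum of $n$ by $1$.
This forces $n\in\{2^k,2^k+1\}$, with $k\geq3$.

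For such $n$, the characters of $S_n$ below have odd degree and lie in $B_2(S_n)$, so they restrict to $2$-stable characters in $B_2(S)$.
\begin{itemize}
\item For $n=2^k$, take the hook of degree $\binom{n-1}{j}$, where $j$ is the least positive residue of $n$ modulo $u$.
\item For $n=2^k+1$, take $(n-j-1,2,1^{j-1})$, of degree $\binom{n}{j+1}j(n-j-2)/2^k$.
Here $j=u$ if $u\leq n-3$, and $j=2$ otherwise.
\end{itemize}
In each case $u$ divides the degree.

Let $S$ be sporadic.
By~\cite{GMV}, $B_u(S)$ contains a character of even degree unless $(S,u)=(M_{22},7)$.
If the Sylow $u$-subgroups are abelian, this character is a $u$-witness.
The remaining primes $u$ divide the following odd degrees of $\Aut(S)$-invariant characters~\cite{Atlas}.
\[
\begin{array}{ccccccc}
M_{12}&M_{22}&J_2&J_3&HS&McL&Suz\\
45&21&63&1215&175&231,\ 9625&10725\\[1ex]
He&O'N&Fi_{22}&HN&Fi_{24}'&{}^2F_4(2)'&\\
17493&58653&429&9405&57477&675&
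\end{array}
\]
These characters lie in $B_2(S)$, because the Sylow $2$-subgroups are self-centralizing.
\qed

\subsection{}

For subgroups of Hall-nilpotent groups, we need to prescribe which prime has the witness.

\begin{prop}\label{prop:section}
Let $S$ be a simple section of a Hall-nilpotent group, with $p\ell$ dividing $|S|$.
Then either $S$ has a weak $p$-witness, or $S$ is Hall-nilpotent and $C_S(P)$ has a normal Sylow $\ell$-subgroup.
\end{prop}

\begin{proof}
The group $S$ is a section of a Hall-nilpotent simple group $Y$.
By Theorem~\ref{main:S}, $p,\ell$ are odd and the Sylow subgroups of $Y$ for these primes are abelian.
By Burnside's fusion lemma, the automizer of each of these Sylow subgroups in $S$ is a section of the corresponding automizer in $Y$.
In particular, it has order prime to $p\ell$.
If $3\in\{p,\ell\}$, then $Y$ is $J_1$ or is classical with $3$ toral.
Its Sylow $3$-subgroup then has rank at most $2$, with automizer of order at most $8$.

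If $S$ is alternating, then $B_p(S)$ contains a character of degree divisible by $\ell$~\cite[Thm.~2.2]{MSF}.
It has height zero, so it is a $p$-witness.

Let $S$ be sporadic.
We inspect the degrees in~\cite{Atlas} for all ordered pairs of odd primes with abelian Sylow subgroups; compare~\cite[Thm.~2.1]{MSF}.
Some degree is divisible by $\ell$ and not by $p$, except for $M_{11}$ with $(p,\ell)=(5,3)$, and $J_1$ with $\{p,\ell\}=\{3,5\}$.
The first is excluded, as its Sylow $3$-automizer has order $16$.
In $J_1$, the two centralizers are $3\times D_{10}$ and $5\times S_3$.

Let $S$ be of Lie type.
If $\ell=r$, take the Steinberg character.

If $p=r$, then $S=\mathrm{PSL}_2(q)$ and $\ell\mid q-\eta$ for a sign $\eta$.
Write $q=q_0^{p^j}$ with $j$ maximal.
Then $q_0>3$, by the rank bound above.
So the torus of order $q_0+\eta$ in $\mathrm{SL}_2(q_0)$ contains a noncentral element $s$.
The character $\chi_s$ has degree $q-\eta$, and its constituents on $S$ are weak $p$-witnesses.

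Now let $r\notin\{p,\ell\}$.
If $p$ is not toral, then $p=3$ and $S=\mathrm{PSL}_3^\epsilon(q)$ with $3\mid q-\epsilon$.
The Sylow $\ell$-automizer has order prime to $3$, so $\ell\mid q+\epsilon$.
Take the unipotent character of degree $q(q+\epsilon)$.

If $p$ is toral, then Sections~\ref{sec:classical}--\ref{sec:exceptional} give a weak $p$-witness unless $S$ is aligned.
In the aligned case, $C_S(P)$ normalizes a torus containing $P$ and a Sylow $\ell$-subgroup, by~\cite[Thm.~5.14]{Mal07} and \S\ref{ss:ree}.
\end{proof}

\subsection{}

The next two results concern automorphisms.
We write $A=\Aut(S)$ for any nonabelian simple $S$.

\begin{prop}\label{prop:extend}
There is a nontrivial $p$-stable $\alpha\in\Irr(S)$, which lies in $B_p(S)$ if $p\mid|S|$.
For $p$ odd, we can choose $\alpha$ to have an extension $\hat\alpha$ to $A_\alpha$.
If moreover $p\mid|S|$, we can arrange that $\hat\alpha(k)\equiv\alpha(1)$ for every $p'$-element $k\in A_\alpha$ that centralizes a Sylow $p$-subgroup of $S$.
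\end{prop}

\begin{proof}
If $p\nmid|S|$, take the Steinberg character when $S$ is of Lie type, and any nontrivial character otherwise.

Let $p\mid|S|$.
The sum of $\chi(1)^2$ over $B_p(S)$ is divisible by $p$.
Letting a Sylow $p$-subgroup of $A$ act on this sum, we find a nontrivial $p$-stable character in $B_p(S)$.
This finishes the case $p=2$.

Let $p$ be odd, and let $P$ be a Sylow $p$-subgroup of $S$.
If $S$ is of Lie type with $p=r$, then $C_A(P)\leq P$~\cite[\S3.1]{GLS}.
So we only need a nontrivial $p$-stable character that extends to its stabilizer, and this is~\cite[Thm.~3.3]{NT}.

If $S$ is not of Lie type, keep the $\alpha$ above.
If $S$ is of Lie type with $p\neq r$, take a nontrivial $p$-stable unipotent character in $B_p(\tS)$, as in the proof of Lemma~\ref{lem:easy}.
In both cases $\alpha$ has an extension $\tilde\alpha$ to $A_\alpha$.
In the second case, we take it to extend the unipotent character of $\tS$.

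By Gross~\cite{Gro}, $C_A(P)=Z(P)\times K$ for a $p'$-group $K$, and $SK\lhd A$ by the Frattini argument.
By Alperin--Dade, $\alpha$ has a unique extension in $B_p(SK)$.
It equals $\varepsilon\tilde\alpha|_{SK}$ for an $A_\alpha$-invariant linear character $\varepsilon$ of $SK/S$.
By Lemma~\ref{lem:block}(2), it suffices to extend $\varepsilon$ to $A_\alpha$.

This is clear if $|\Out(S)|\leq2$.
In Lie type, $\varepsilon$ is trivial on $SK\cap\tS$, so it is an invariant character of a normal subgroup of $A_\alpha/\tS$.
The commutator subgroup of $A_\alpha/\tS$ is trivial, or has order $3$ and is inverted by some element.
So $\varepsilon$ is trivial on its intersection with that commutator subgroup, and it extends.
\end{proof}

\begin{prop}\label{prop:field}
Let $S$ be Hall-nilpotent.
Let $R\leq A$ be an $\ell$-subgroup that normalizes, but does not centralize, a Sylow $p$-subgroup $P$ of $S$.
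Then $S$ is of Lie type, and $A/\tS$ has a normal Sylow $\ell$-subgroup.
If $p\neq r$, then there is a $p$-stable, $\tS$-invariant $\alpha\in B_p(S)$ such that $R$ fixes no $A$-conjugate of $\alpha$.
\end{prop}

\begin{proof}
The group $C_S(P)$ contains a Sylow $\ell$-subgroup of $S$.
If $SR=SC_{SR}(P)$, then $C_{SR}(P)$ has $\ell'$-index in $N_{SR}(P)$, so it contains $R$.
Hence $SR\neq SC_{SR}(P)$, and in particular $R\not\leq S$.

Either $\ell\nmid|S|$, or $S$ is listed in Theorem~\ref{main:S}.
So $\ell$ is odd, $S$ is of Lie type, and the Sylow $\ell$-subgroups of $\Out(S)$ come from field automorphisms.
After conjugation, $SR=S\langle F_0\rangle$ with $F=F_0^{\ell^a}$.
Write $q=q_0^{\ell^a}$ accordingly, and assume that $p\neq r$.

We claim that $p\nmid|\bG^{F_0}|$.
Suppose otherwise, and let $e_0$ be the order of $q_0$ modulo $p$.
We first show that $\ell\nmid e_0$.
For Suzuki and Ree groups, $e_0$ divides $12$, and it divides $4$ in the Suzuki case; as $\ell\geq5$ in the Ree cases, this is clear.
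For the other groups, $\Phi_{e_0}$ divides $|\GG|$.
So $\ell\mid e_0$ would imply that $\ell$ divides $|W|$, hence $|S|$, and that $\Phi_{e\ell}\mid|\GG|$ for the index $e$ of $p$.
This is impossible in the aligned and twin cases.

Since $\ell\nmid e_0$, the numbers $q^j\pm1$ and $q_0^j\pm1$ have the same $p$-part for all $j$.
Then $F_0$ centralizes a Sylow $p$-subgroup of $S$, contrary to the first paragraph.
This proves the claim.

Thus $p\nmid|W|$, so $p$ is toral.
Take $\alpha=\chi_s|_S$ for some $s\in G^*$ of order $p$, as in Lemma~\ref{lem:ss}.
If $F_0$ fixed a conjugate of $\alpha$, it would fix a class of elements of order $p$ in $\bG^*$.
By Lang's theorem, $p$ would then divide $|\bG^{*F_0}|=|\bG^{F_0}|$.
\end{proof}

\section{Orbits of Sylow Centralizers}\label{sec:orbits}

\subsection{}

We call $H$ \dfemph{admissible} if it is Hall-nilpotent and $\Irr_{p'}(H)\subseteq\Irr_{\ell'}(H)$.
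Quotients of admissible groups are admissible.
An \dfemph{$\ell'$-action} is one whose orbits all have length prime to $\ell$.

\begin{lem}\label{lem:sub}
Let $T$ be a subgroup of a Hall-nilpotent group $H$.
If $p=2$ or $\Irr_{p'}(T)\subseteq\Irr_{\ell'}(T)$, then $T$ is Hall-nilpotent.
If, in addition, $P\leq T$ and $\ell\nmid|H:T|$, then $T$ contains a Sylow $\ell$-subgroup of $K_H$.
\end{lem}

\begin{proof}
If $p=2$, then no composition factor of $H$ has order divisible by $p\ell$, by Theorem~\ref{main:S}.
Otherwise, apply Lemma~\ref{lem:lift} and Proposition~\ref{prop:section}.
Either way, all composition factors of $T$ are Hall-nilpotent.
By \S\ref{ss:hall}, $T$ has a Hall $\{p,\ell\}$-subgroup.
It is nilpotent, and we can choose it to contain $P$ when $P\leq T$.
\end{proof}

\begin{lem}\label{lem:GW}
Let $\ell$ be odd, and let $Y$ be a solvable group generated by $\ell$-elements.
Suppose that every chief factor of $Y$ of characteristic $s\equiv1\pmod\ell$ is central.
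Then every $\ell'$-action of $Y$ on a finite vector space $V$ of characteristic different from $\ell$ is trivial.
\end{lem}

\begin{proof}
If $Y$ is trivial on all composition factors of $V$, then it is trivial on $V$.
So we may assume that $V$ is faithful and irreducible, and that $Y\neq1$.
Every nontrivial quotient of $Y$ has order divisible by $\ell$.

We apply the theorems of Gluck--Wolf, in the form of~\cite[Thms.~9.3, 10.4]{MW}.
For odd $\ell$ different from the characteristic, they leave two possibilities:
either $\ell=3$ and $Y$ maps onto $\mathrm{A\Gamma L}_1(8)$, or $Y$ lies in the semilinear group $\mathrm{\Gamma L}_1(V)$.

In the first case, $Y$ has a noncentral chief factor of order $7\equiv1\pmod3$.
In the second, the cyclic normal subgroup $C=Y\cap\mathrm{GL}_1(V)$ acts freely on $V\setminus0$, so $\ell\nmid|C|$.
Moreover, $Y/C$ is an $\ell$-group.
If it centralizes $C$, then $Y$ is an $\ell$-group, so it acts trivially.
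Otherwise it acts nontrivially on a subgroup of $C$ of prime order $s$, and then $s\equiv1\pmod\ell$.
Each case is a contradiction.
\end{proof}

The McKay theorem~\cite[Thm.~B]{CS} (see also~\cite{Ros}) gives, for $L\lhd G$ and $P_L=P\cap L$, an $N_G(P_L)$-equivariant bijection $\Irr_{p'}(L)\to\Irr_{p'}(N_L(P_L))$.

\begin{lem}\label{lem:mckay}
Let $L=S^k\lhd G$, where $S$ is a nonabelian simple $\ell'$-group.
Suppose that all Sylow $\ell$-subgroups of $G$ normalize each factor, that $Q$ normalizes $P_L$, and that $[P,Q]\leq P_L$.
Suppose also that every $P$-invariant character in $\Irr_{p'}(L)$ has $G$-orbit of length prime to $\ell$.
Then $Q$ centralizes $P_L$ and $C_Y(P)$, where $Y=N_L(P_L)/P_L$.
\end{lem}

\begin{proof}
Since $\ell\nmid|S|$, the group $\Out(S)$ has a normal Sylow $\ell$-subgroup, consisting of field automorphisms~\cite[\S7.1]{GLS}.
So all Sylow $\ell$-subgroups of $G$ have the same image in $\Out(S)^k$.
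Hence $Q$ fixes every $P$-invariant character in $\Irr_{p'}(L)$.
By the McKay theorem, the same holds in $\Irr_{p'}(N_L(P_L))$.

The group $Y$ has order prime to $p\ell$.
By the Glauberman correspondence, $Q$ fixes every irreducible character of $C_Y(P)$.
By coprimality, it centralizes $C_Y(P)$.

Let $\lambda$ be a $P$-invariant linear character of $P_L$.
Its canonical extension to its stabilizer in $N_L(P_L)$ induces a $P$-invariant irreducible character of $p'$-degree.
So $Q$ preserves the $Y$-orbit of $\lambda$.
The $P$-fixed points of that orbit form one $C_Y(P)$-orbit.
By Glauberman's lemma, $Q$ fixes one of these points, and hence all of them.
Thus the $P$-invariant subgroup $[\Irr(P_L/P_L'),Q]$ has no nontrivial $P$-fixed point.
It is therefore trivial, and $Q$ centralizes $P_L$.
\end{proof}

\subsection{}

The following two propositions are proved together.

\begin{prop}\label{prop:key}
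Let $H$ be admissible, with Hall subgroup $P\times Q$ and $Q\neq1$.
Then there is a subgroup $1\neq Q_1\lhd Q$ with the following property.
It acts trivially in every $\ell'$-action of $K_H$ on a finite vector space, provided that the characteristic is not $\ell$ or that $\ell=2$.
\end{prop}

\begin{prop}\label{prop:perm}
Let $N=S^k\lhd G$, with $S$ nonabelian simple.
Let $M$ be the kernel of the action of $G$ on the set $\Omega$ of factors, and suppose that $G/M$ is Hall-nilpotent.
Assume one of the following:
\begin{enumerate}
\item $\Irr_{p'}(G)\subseteq\Irr_{\ell'}(G)$.
\item $p\mid|S|$ and $X_p(G)\subseteq\Irr_{\ell'}(G)$.
\end{enumerate}
Then $\ell\nmid|G:M|$.
\end{prop}

We induct on the order of the group.
Proposition~\ref{prop:perm} for $G$ uses Proposition~\ref{prop:key} for the smaller group $G/M$.
Proposition~\ref{prop:key} for $H$ uses Proposition~\ref{prop:perm} for quotients of $H$.

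\begin{proof}[Proof of Proposition \ref{prop:perm}]
Let $H=G/M$.
In case (2), $K_G\leq M$, because $K_G$ centralizes a nontrivial subgroup of each factor.
So $H$ is admissible in both cases, by Lemma~\ref{lem:block}(2).

Let $\Delta\subseteq\Omega$ be $P$-invariant, and take $\alpha$ from Proposition~\ref{prop:extend}.
Consider the characters of $N$ whose components are conjugates of $\alpha$ on $\Delta$ and trivial elsewhere.
Their number is prime to $p$, so one of them, $\Theta$, is $P$-invariant.
Its stabilizer $T$ preserves $\Delta$.
By Lemma~\ref{lem:block}(4), $\ell\nmid|G:T|$.

Suppose that $p$ is odd.
Tensor induction of $\hat\alpha$ extends $\Theta$ to its stabilizer in $\Aut(N)$, and so gives an extension $\hat\Theta$ to $T$.
For $\beta\in\Irr_{p'}(T/(T\cap M))$, the character $(\hat\Theta\beta)^G$ is irreducible of $p'$-degree.
In case (2), each $k\in K_T$ lies in $M$, and $\hat\Theta(k)$ is a product of values $\hat\alpha(k_i)\equiv\alpha(1)$.
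So $(\hat\Theta\beta)^G\in X_p(G)$, by Lemma~\ref{lem:block}(2)--(3).
In both cases, it follows that $\ell\nmid\beta(1)$.

For any $p$, Lemma~\ref{lem:sub} now shows that $TM/M$ contains a Sylow $\ell$-subgroup of $K_H$.
So the $P$-invariant subsets of $\Omega$ form an $\mathbb{F}_2$-space on which $K_H$ has an $\ell'$-action.

If $\ell\mid|H|$, then the group $Q_1$ of Proposition~\ref{prop:key} preserves every $P$-orbit on $\Omega$.
It fixes a point in each orbit, and it commutes with the image of $P$.
So it acts trivially on $\Omega$.
This is absurd, since $H$ acts faithfully.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $K=K_H$ and $R=O_{\ell'}(H)$.
Let $U/R$ be a minimal normal subgroup of $H/R$, and put $Q_1=Q\cap U\neq1$.

\emph{Step 1: $Q_1R/R$ is normal in $C_{U/R}(P)$.}
This is clear if $U/R$ is abelian.
If its simple factors have order divisible by $p\ell$, it follows from Lemma~\ref{lem:lift} and Proposition~\ref{prop:section}.

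Otherwise, $P$ acts coprimely on $U/R$ and centralizes a Sylow $\ell$-subgroup.
Then it centralizes a defect group of every $P$-invariant $\ell$-block.
By Watanabe~\cite{Wat}, the Glauberman correspondence is a perfect isometry on each such block, so it preserves the $\ell$-parts of degrees.
The $P$-invariant characters of $U/R$ have $\ell'$-degree, by Lemma~\ref{lem:block}(4).
So the same holds for all irreducible characters of $C_{U/R}(P)$, and the It\^o--Michler theorem applies.

It follows that $(K\cap R)Q_1\lhd K$.
Let $Y$ be the subgroup of $(K\cap R)Q_1$ generated by its $\ell$-elements.
Then $Y\lhd K$, and $Y$ is the normal closure of $Q_1$ in $K$.

\emph{Step 2: Let $L/L_0$ be a chief factor of $H$ below $R$ that is nonabelian or has characteristic $s\equiv1\pmod\ell$.
Then $Q$ centralizes $(K\cap L)/(K\cap L_0)$.}
We may assume that $L_0=1$.

If $L$ is nonabelian, then Proposition~\ref{prop:perm} and Lemma~\ref{lem:block}(4) give the hypotheses of Lemma~\ref{lem:mckay}.
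As $K\cap L$ embeds in the $P$-fixed points of $N_L(P_L)/P_L$, the claim follows.

Let $L$ be abelian.
If $s=p$, then $K\cap L=1$.
Otherwise, suppose that $Q$ acts nontrivially on $C_L(P)$.
Then some $y\in Q$ acts with order $\ell$ on the $\mathbb{F}_s$-space $\Irr(L)^P$.
Since $s\equiv1\pmod\ell$, it has an eigenvector $\mu$ with eigenvalue different from $1$.
So $y$ normalizes the stabilizer $H_\mu$ without lying in it, and $\ell$ divides $|H:H_\mu|$.
But $\mu$ extends to $LP$, so it lies under a character in $\Irr_{p'}(H)$.
This contradicts admissibility.

\emph{Step 3.}
Intersect a chief series of $H$ through $R$ with $Y$.
The factors covered by Step 2 become central in $Y$.
The other factors below $R$ are abelian of characteristic $s\not\equiv1\pmod\ell$, and $Y/(Y\cap R)$ is an $\ell$-group.

An $\ell'$-action of $K$ restricts to an $\ell'$-action of its normal subgroup $Y$.
If $\ell$ is odd, we conclude by Lemma~\ref{lem:GW}.
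If $\ell=2$, then Step 2 covers every factor below $R$.
So $Q_1$ centralizes $K\cap R$, and $Y=Q_1$ is an $\ell$-group.
Any $\ell'$-action of it is trivial.
\end{proof}

\section{Arbitrary Finite Groups}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main:C}}

By \eqref{eq:two}, it remains to show that the two inclusions make $G$ Hall-nilpotent.
They pass to quotients.
Let $G$ be a minimal counterexample, and let $N$ be a minimal normal subgroup.
Then $G/N$ is Hall-nilpotent.
By Theorem~\ref{main:S} and Lemma~\ref{lem:lift}, so is every composition factor of $G$.
By \S\ref{ss:hall}, $G$ has a Hall $\{p,\ell\}$-subgroup $E=PQ$.

We have $E\cap N=P_0\times Q_0$, where $P_0=P\cap N$ and $Q_0=Q\cap N$, and $E/(E\cap N)$ is nilpotent.
If $[P_0,Q]=1$, then coprime action in $E/Q_0$ gives $[P,Q]\leq Q_0$.
Likewise, $[Q_0,P]=1$ gives $[P,Q]\leq P_0$.
These cannot both hold, so by symmetry we may assume that
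\[ [P_0,Q]\neq1. \]

\subsubsection{The Abelian Case}

Suppose that $N$ is abelian, so that $N=P_0$.
Put $M=C_G(N)$ and $H=G/M$.
As $K_G\leq M$, the group $H$ is admissible by Lemma~\ref{lem:block}(2).
Its order is divisible by $\ell$.

Let $V$ be the group of characters $\lambda\in\Irr(N)$ that extend to $P$.
By~\cite[Thm.~6.26]{Is}, this is the same as extending to $MP$, so $K_H$ acts on $V$.
By the same theorem, each $\lambda\in V$ extends to a linear character $\hat\lambda$ of its stabilizer $T$, which we may take to have $p$-power order.

For $\beta\in\Irr_{p'}(T/M)$, the character $(\hat\lambda\beta)^G$ is irreducible of $p'$-degree.
Its kernel contains every $p'$-element of $M$, so it lies in $X_p(G)$.
Hence $\ell\nmid|G:T|\,\beta(1)$.
By Lemma~\ref{lem:sub}, $T/M$ contains a Sylow $\ell$-subgroup of $K_H$.
So the action of $K_H$ on $V$ is an $\ell'$-action.

By Proposition~\ref{prop:key}, some $Q_1\lhd Q$ acts trivially on $V$ but not on $N$.
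Since $NQ_1\lhd E$, the Frattini argument gives $E=[N,Q_1]\rtimes N_E(Q_1)$.
So $[N,Q_1]$ has a complement in $P$.
It also has a nontrivial $P$-invariant linear character, which therefore extends to $P$.
The restriction of this extension to $N$ lies in $V$ and is not fixed by $Q_1$.
This is a contradiction.

\subsubsection{The Nonabelian Case}

Suppose that $N=S^k$ is nonabelian.
Then $p\mid|S|$.
By Proposition~\ref{prop:perm}, all Sylow $\ell$-subgroups of $G$ normalize each factor.
On some factor, $Q$ induces a group $R$ as in Proposition~\ref{prop:field}.
So $S$ is of Lie type, say in characteristic $r$.

If $p=r$, then $\ell\nmid|S|$ by Theorem~\ref{main:S}, so $[P,Q]\leq P_0$.
Moreover, $\Irr_{p'}(N)=X_p(N)$, because $P_0$ is self-centralizing in $N$.
Lemmas~\ref{lem:block}(4) and~\ref{lem:mckay} give $[P_0,Q]=1$, a contradiction.

If $p\neq r$, take $\alpha$ from Proposition~\ref{prop:field}.
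Choose a $P$-invariant $\Theta\in X_p(N)$ whose components are all conjugates of $\alpha$.
It is fixed by $\tS^k$, but not by $Q$.
All Sylow $\ell$-subgroups of $G$ have the same image in $(A/\tS)^k$, so none of them fixes $\Theta$.
By Lemma~\ref{lem:block}(4), some character in $X_p(G)$ lies over $\Theta$, and its degree is divisible by $\ell$.
This is the final contradiction.
\qed

\subsection{Proof of Theorem \ref{main:B}}

We include the deduction for completeness.
Suppose that $p\ell\mid|G|$ and $X_p(G)=X_\ell(G)$.
By Theorem~\ref{main:C}, we may assume that $[P,Q]=1$.
Choose $N\lhd G$ maximal such that $\bar G=G/N$ has order divisible by $p$ or $\ell$.
Let $U/N$ be a minimal normal subgroup of $\bar G$.
Then $|G:U|$ is prime to $p\ell$, and by symmetry we may assume that $p$ divides $|U/N|$.
Note that $X_p(\bar G)\subseteq X_\ell(G)$.

Suppose that $\ell\nmid|\bar G|$.
Then $M=NC_G(Q)$ is normal in $G$ and contains $P$, so it contains $U$.
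By Alperin--Dade, the only character of $M/N$ in $B_\ell(M)$ is the trivial one.
So every character in $X_p(\bar G)$ is trivial on $U$.
But the sum of the squared degrees in $B_p(U/N)$ is divisible by $p$, so $X_p(U/N)$ has a nontrivial member.
By Lemma~\ref{lem:block}(3), it lies under a character in $X_p(\bar G)$.
This is a contradiction.

So $p\ell$ divides $|U/N|$.
By Theorem~\ref{main:S}, the image $\bar P$ of $P$ is abelian, so $X_p(\bar G)=B_p(\bar G)$.
The function $\Psi$ on $\bar G$ equal to $|\bar P|$ on $p'$-elements, and to $0$ elsewhere, is a generalized character~\cite[Lem.~2.15]{Nav}.
Its constituents lie in $B_p(\bar G)$ by Lemma~\ref{lem:block}(1), hence in $X_\ell(G)$.

Take $x\in P\setminus N$.
It is an $\ell'$-element of $C_G(Q)$.
By Lemma~\ref{lem:block}(2) for the prime $\ell$, we get $\Psi(x)\equiv\Psi(1)\pmod\ell$.
But $\Psi(x)=0$ and $\Psi(1)=|\bar P|$.
\qed

\end{document}
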